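\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks[4]

\title{\bf\Large On a Helly-type problem for separated intervals and convex $(n,d)$-bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaiser and Rabinovich proved that a finite family of separated $n$-intervals can be pierced by one point on each of the $n$ lines, provided that every $\lceil\log_2(n+2)\rceil$ of its members have a common point. When the intervals are replaced by convex sets in $\mathbb{R}^d$, they showed that $\lceil\log_2(n+2)\rceil^d$ members suffice. Let $H(n,d)$ be the optimal number of members. It has remained open whether $H(n,1)$ is bounded by an absolute constant. We prove two results on this problem. First, we answer it in the negative: a many-center construction gives $H(n,d)>0.3(\log_2 n)^{1/3}$ for all $n$ and $d$. For every fixed $k$, the same construction gives $k$-wise intersecting families of separated $n$-intervals whose covering number is superlinear in $n$. Second, we remove the exponent $d$ from the upper bound by showing that $H(n,d)=O(d\log n+d^2\log 2d)$. The lower bound combines threshold secret sharing with an encoding argument, and the upper bound comes from Brouwer's theorem and random sampling.
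\end{abstract}

\section{Introduction}\label{sec:intro}

Write $[n]=\{1,\ldots,n\}$. A family $\mathcal{F}$ of sets is \emph{$k$-wise intersecting} if any $k$ or fewer of its members have a common point. A \emph{cover} of $\mathcal{F}$ is a set that meets every member, and $\tau(\mathcal{F})$ is the least size of a cover. The basic result relating these notions in geometry is Helly's theorem.

\begin{theorem}[Helly \cite{He23}]
Every finite $(d+1)$-wise intersecting family of convex sets in $\mathbb{R}^d$ has a cover of size one.
\end{theorem}

Gy\'arf\'as and Lehel \cite{GL70} studied what remains of this theorem for sets with several components. Let $E_1,\ldots,E_n$ be disjoint copies of $\mathbb{R}^d$. A \emph{convex $(n,d)$-body} is a set $F=F_1\cup\cdots\cup F_n$ in which each $F_i\subset E_i$ is non-empty, compact and convex. When $d=1$, we call $E_i$ the $i$-th \emph{line} and $F$ a \emph{separated $n$-interval}. For these sets, topological methods give the following bound.

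\begin{theorem}[Tardos \cite{Ta95}, Kaiser \cite{Ka97}]
For $n\ge2$, every finite $2$-wise intersecting family $\mathcal{F}$ of separated $n$-intervals satisfies $\tau(\mathcal{F})\le n^2-n$.
\end{theorem}

\noindent Alon \cite{Al98} gave an elementary proof of the bound $2n^2$, and Matou\v{s}ek \cite{Ma01} constructed such families with $\tau=\Omega(n^2/\log^2n)$. For $k$-wise intersecting families of separated $n$-intervals, Zerbib \cite{Ze19} proved that $\tau\le n^{k/(k-1)}$.

The natural counterpart of a single point in this setting is a \emph{multipoint}, that is, a set with exactly one point in each $E_i$. Kaiser and Rabinovich \cite{KR99} introduced the corresponding Helly number $H(n,d)$. It is the least $k$ such that every finite $k$-wise intersecting family of convex $(n,d)$-bodies is covered by a multipoint. Thus $H(1,d)=d+1$.

\begin{theorem}[Kaiser--Rabinovich \cite{KR99}]\label{thm:KR}
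For all $n,d\ge1$,
$$
H(n,d)\le\lceil\log_2(n+2)\rceil^{d}.
$$
\end{theorem}

\noindent Keller \cite{Ke26} recently used this theorem to determine exact Hadwiger--Debrunner numbers. Mart\'inez-Sandoval and Olvera-Sampieri \cite{MO26} obtained a colorful version of the case $d=1$, with a logarithmic number of colors.

Much less is known about lower bounds, and it has not been clear whether $H(n,1)$ grows with $n$ at all. The following question is recorded by Bj\"orner, Matou\v{s}ek and Ziegler, who report $k_0\ge3$ as the best known lower bound.

\begin{problem}[see {\cite[Section 2]{BMZ17}}]\label{prob}
Is there a constant $k_0$ such that, for every $n$, every finite $k_0$-wise intersecting family of separated $n$-intervals is covered by a multipoint?
\end{problem}

We answer Problem \ref{prob} in the negative in Section \ref{sec:lower}. Theorem \ref{thm:lower} shows that $H(n,d)>0.3(\log_2n)^{1/3}$. It also shows that, for every fixed $k$, a $k$-wise intersecting family of separated $n$-intervals can have $\tau>n^{1+\epsilon_k}$ with $\epsilon_k>0$. So the answer stays negative even if $O(n)$ points may be placed anywhere.

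Our construction bears some resemblance to the work of Bu, Feng, Huang, Lu and Wang \cite{BFHLW26} on the product version of the Hilton--Milner theorem. They replace the single center of a Hilton--Milner pair by two centers, let different members rely on different centers, and restore the missing intersections through private sets attached to the centers. They also control minimal covers by an encoding argument. We take many centers and attach private intervals to all small sets of centers. An encoding argument then shows that any proposed cover leaves some center usable. The further ingredient is the placement of the private intervals, which follows Shamir's secret sharing scheme \cite{Sh79}.

In Section \ref{sec:upper} we turn to the upper bound. Theorem \ref{thm:upper} shows that $H(n,d)=O(\log n)$ for every fixed $d$, which improves Theorem \ref{thm:KR} for all $d\ge2$ and large $n$. In every fixed dimension, therefore, the order of $H(n,d)$ lies between $(\log n)^{1/3}$ and $\log n$. We do not determine the exact order.

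\section{A negative answer to Problem \ref{prob}}\label{sec:lower}

\subsection{A many-center construction for general $k$}\label{sec:construction}

In this subsection $d=1$. We build a $k$-wise intersecting family that depends on a sequence of primes, and we describe a class of sets that fail to cover it. The primes are chosen in Subsection \ref{sec:range}.

Fix $k\ge2$, put $\delta\coloneqq1/(8k^24^k)$, and let $q_1\le\cdots\le q_k$ be primes with $q_1\ge8\delta^{-2}=512k^416^k$. For $0\le r\le k$ define
$$
p_r\coloneqq\frac{k(k-1)\cdots(k-r+1)}{k^r}\prod_{s=1}^{r}q_s^{-(r-s)},
$$
so that $1=p_0=p_1\ge p_2\ge\cdots\ge p_k$. Let
$$
m\coloneqq\lceil q_k/p_k\rceil,\qquad M\coloneqq m^{2k+1},
$$
and let $n$ be any integer with $n\ge m^3$. Since $\ln M\le3km$, we have
\begin{equation}\label{eq:large}
\frac{np_k^2}{q_k}\ge mq_k\ge100k^3\ln M.
\end{equation}

The elements of $[M]$ are called \emph{centers}. A \emph{key} assigns to each center $a$ a vector
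$$
\big(\alpha(a),\beta_1(a),\ldots,\beta_k(a)\big)\in[k]\times\mathbb{F}_{q_1}\times\cdots\times\mathbb{F}_{q_k}.
$$
We regard $1,\ldots,k$ as distinct elements of each field. A set $R$ of $r\le k$ centers is \emph{consistent} with the key if $\alpha$ is injective on $R$ and, for every $s\in[r]$, some polynomial $P_s$ over $\mathbb{F}_{q_s}$ of degree less than $s$ satisfies
$$
P_s(\alpha(a))=\beta_s(a)\qquad\text{for all }a\in R.
$$
These polynomials are unique, and we call $(P_1,\ldots,P_r)$ the \emph{address} of $R$. The empty set is consistent with every key. By uniqueness, each subset of a consistent set $R$ is consistent, and its address is an initial segment of the address of $R$.

Each line will have its own key. Given the $n$ keys, let $L(R)$ be the set of all $i\in[n]$ such that $R$ is consistent with the $i$-th key.

\begin{lemma}\label{lem:keys}
The $n$ keys can be chosen so that the following hold for all non-empty $R,R'\subset[M]$ of size at most $k$.
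\begin{enumerate}
\item[(i)] $\frac12np_{|R|}\le|L(R)|\le2np_{|R|}$.
\item[(ii)] $|L(R)\cap L(R')|\le2np_{|R|}p_{|R'|}/p_{|R\cap R'|}$.
\item[(iii)] If $R\ne R'$ and $|R|=|R'|=r$, then $R$ and $R'$ have the same address for at most $2np_r^2/(q_rp_{|R\cap R'|})$ indices $i\in L(R)\cap L(R')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one uniformly random key. Let $Q\subset R$ with $|Q|=j$ and $|R|=r$, and condition on any values of the key on $Q$ that make $Q$ consistent. Then $\alpha$ is injective on $R$ with probability $(k-j)\cdots(k-r+1)/k^{r-j}$. Given such an $\alpha$, the polynomial $P_s$ exists with probability $q_s^{-(r-\max\{s,j\})}$, independently for $s\in[r]$. Hence $R$ is consistent with conditional probability exactly $p_r/p_j$.

Taking $Q=\emptyset$, we see that $R$ is consistent with probability $p_{|R|}$. Now take $Q=R\cap R'$. The values on $R\setminus Q$ and on $R'\setminus Q$ are independent, so both sets are consistent with probability $p_{|R|}p_{|R'|}/p_{|Q|}$.

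In the situation of (iii), choose $a\in R'\setminus R$. The consistency of an $r$-set does not depend on $\beta_r$, because any $r$ values at distinct points can be interpolated by a polynomial of degree less than $r$. Once all other entries of the key are fixed, at most one value of $\beta_r(a)$ makes the two addresses equal. So the event in (iii) has probability at most $p_r^2/(q_rp_{|Q|})$.

Choose the $n$ keys independently. By the Chernoff bounds, a binomial variable with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$, and one with mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$. In each of (i)--(iii) the relevant $\mu$ is at least $np_k^2/q_k$. By \eqref{eq:large}, each of the at most $4M^{2k}$ required inequalities fails with probability at most $M^{-12k^3}$. Thus all of them hold with positive probability.
\end{proof}

Fix keys as in Lemma \ref{lem:keys}. For every possible address $z$ of length between $1$ and $k$, choose a compact interval $I(z)\subset\mathbb{R}$ of positive length. We do this so that distinct addresses of the same length get disjoint intervals, and $I(z')\subset I(z)$ whenever $z$ is an initial segment of $z'$.

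For $R\ne\emptyset$ and $i\in L(R)$, the \emph{private interval} $I_i(R)$ is the copy of $I(z)$ on $E_i$, where $z$ is the address of $R$ under the $i$-th key. Then
\begin{equation}\label{eq:nested}
\emptyset\ne Q\subset R,\quad i\in L(R)\qquad\Longrightarrow\qquad i\in L(Q),\quad I_i(R)\subset I_i(Q).
\end{equation}

Let $X\subset\mathbb{R}$ be a finite set with $|X|>q_1n$ that contains the endpoints of all the intervals $I(z)$. For a center $a$, let $\mathcal{F}_a$ consist of all separated $n$-intervals $F$, with endpoints in the copies of $X$, such that
\begin{equation}\label{eq:member}
\big|\{i\in L(T):I_i(T)\not\subset F\}\big|<\frac{|L(T)|}{k}
\qquad\text{for all }T\in\binom{[M]}{k}\text{ with }a\in T.
\end{equation}
Our family is $\mathcal{F}\coloneqq\bigcup_{a\in[M]}\mathcal{F}_a$. Finally, call a finite set $S\subset E_1\cup\cdots\cup E_n$ \emph{sparse} if
\begin{equation}\label{eq:sparse}
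\sum_{i\in L(Q)}|S\cap E_i|\le\frac{\delta^2}{4}\,q_{|Q|+1}\,p_{|Q|}\,n
\qquad\text{for all }Q\subset[M]\text{ with }|Q|<k.
\end{equation}

\begin{theorem}\label{thm:construction}
The family $\mathcal{F}$ is finite and $k$-wise intersecting, and no sparse set is a cover of $\mathcal{F}$.
\end{theorem}

\begin{proof}
The family is finite because $X$ is finite. The rest of the proof has three parts.
\vspace{2mm}

{\bf First, we find a common point of any $k$ members.} Take at most $k$ members of $\mathcal{F}$, and for each of them a center $a$ such that it lies in $\mathcal{F}_a$. These centers need not be distinct. Let $T$ be a $k$-set containing all of them. By \eqref{eq:member}, each member fails to contain $I_i(T)$ for fewer than $|L(T)|/k$ indices $i\in L(T)$. Hence for some $i$ all the members contain $I_i(T)$.
\vspace{2mm}

{\bf Next, given a sparse set $S$, we select a center.} Let $R$ be a set of $r$ centers, where $1\le r\le k$. Say that $R$ is \emph{hit on line $i$} if $i\in L(R)$ and $I_i(R)\cap S\ne\emptyset$. Call $R$ \emph{heavy} if it is hit on more than $\delta p_rn$ lines. We show that some center belongs to no heavy set.

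We claim that there are no $m$ distinct heavy $r$-sets $R_1,\ldots,R_m$ whose pairwise intersections all equal the same set $Q$. Suppose there are. For $i\in[n]$ and an address $z$ of length $r$, let $N_{i,z}$ be the number of sets $R_j$ that are consistent with the $i$-th key and have address $z$. By Lemma \ref{lem:keys}(i) and (iii),
$$
\sum_{i,z}N_{i,z}^2\le2mnp_r+\frac{2m^2np_r^2}{q_rp_{|Q|}}\le\frac{4m^2np_r^2}{q_rp_{|Q|}},
$$
where the last step uses $m\ge q_k/p_k\ge q_rp_{|Q|}/p_r$.

Mark the pair $(i,z)$ if $N_{i,z}>0$ and the copy of $I(z)$ on $E_i$ meets $S$. A marked pair has $i\in L(Q)$, and distinct marked pairs correspond to disjoint intervals. Since $|Q|<r$, condition \eqref{eq:sparse} allows at most $\delta^2q_rp_{|Q|}n/4$ marked pairs. Every $R_j$ is heavy, so the Cauchy--Schwarz inequality gives
$$
(m\delta p_rn)^2<\Bigg(\sum_{(i,z)\text{ marked}}N_{i,z}\Bigg)^2
\le\frac{\delta^2q_rp_{|Q|}n}{4}\cdot\frac{4m^2np_r^2}{q_rp_{|Q|}}=(m\delta p_rn)^2.
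$$
This contradiction proves the claim.

We now count the heavy $r$-sets by an encoding similar to that used for minimal covers in \cite[Section 3.1]{BFHLW26}. In this setting it amounts to the sunflower argument of Erd\H{o}s and Rado \cite{ER60}. For each $Q$ with $|Q|<r$, fix a maximal collection of heavy $r$-sets containing $Q$ whose parts outside $Q$ are pairwise disjoint. Let $A(Q)$ be the union of these parts. By the claim, $|A(Q)|<km$. The set $A(Q)$ is disjoint from $Q$, and by maximality it meets every heavy $r$-set containing $Q$.

Every heavy $r$-set can therefore be built from the empty set in $r$ steps, each of which adds an element of $A(Q)$ to the current set $Q$. So there are at most $(km)^r$ heavy $r$-sets. Summing over $r$, the union of all heavy sets has size at most $k^2(km)^k$, which is less than $M$ because $m>k^2$. We fix a center $a$ outside this union.
\vspace{2mm}

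{\bf Finally, we find a member of $\mathcal{F}_a$ disjoint from $S$.} A \emph{cell} on line $i$ is a connected component of $E_i\setminus S$. A \emph{selection} is a sequence $C=(C_1,\ldots,C_n)$ with one cell on each line. Let $\mathcal{T}$ be the family of all $k$-sets of centers containing $a$. For $T\in\mathcal{T}$ define the \emph{loss}
$$
\ell(C,T)\coloneqq\frac{\big|\{i\in L(T):I_i(T)\not\subset C_i\}\big|}{|L(T)|}.
$$

Let $\pi$ be any probability distribution on $\mathcal{T}$. We construct a random selection $C$ with
\begin{equation}\label{eq:average}
\sum_{T\in\mathcal{T}}\pi(T)\,\mathbb{E}\,\ell(C,T)\le\frac1{2k}.
\end{equation}
We use a resampling and second moment argument, in the spirit of \cite{MNSZ22}. Put $w_i(T)\coloneqq\pi(T)/|L(T)|$ if $i\in L(T)$, and $w_i(T)\coloneqq0$ otherwise. Let $W_i\coloneqq\sum_Tw_i(T)$. If $W_i>0$, pick $T'\in\mathcal{T}$ with probability $w_i(T')/W_i$, and let $C_i$ be a cell that meets $I_i(T')$. Lines with $W_i=0$ do not contribute to \eqref{eq:average}. On them we choose $C_i$ arbitrarily, and we omit them from the sums below.

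Suppose that $i\in L(T)$ and that $T'$ was picked on line $i$. The set $R=T\cap T'$ contains $a$, and by \eqref{eq:nested} the interval $I_i(R)$ contains both $I_i(T)$ and $I_i(T')$. If $R$ is not hit on line $i$, then $I_i(R)$ lies in a single cell. That cell is $C_i$, so $I_i(T)\subset C_i$. Hence the left side of \eqref{eq:average} is at most
\begin{equation}\label{eq:overlap}
\sum_{\substack{R\ni a\\|R|\le k}}\ \sum_{i:\,R\text{ is hit on line }i}\frac{Z_i(R)}{W_i},
\qquad\text{where}\quad
Z_i(R)\coloneqq\sum_{\substack{T,T'\in\mathcal{T}\\T\cap T'=R}}w_i(T)w_i(T').
\end{equation}

Write $\sigma(R)\coloneqq\sum_{T\supset R}\pi(T)$. By Lemma \ref{lem:keys}(i) and (ii),
$$
\sum_{i}Z_i(R)=\sum_{T\cap T'=R}\pi(T)\pi(T')\frac{|L(T)\cap L(T')|}{|L(T)||L(T')|}\le\frac{8\,\sigma(R)^2}{np_{|R|}}.
$$
We have $Z_i(R)\le W_i^2$, and so $Z_i(R)/W_i\le\sqrt{Z_i(R)}$. Also, $R$ contains $a$ and is therefore not heavy. By the Cauchy--Schwarz inequality, the inner sum in \eqref{eq:overlap} is at most
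$$
\sqrt{\delta p_{|R|}n}\cdot\sqrt{\frac{8\,\sigma(R)^2}{np_{|R|}}}=\sqrt{8\delta}\,\sigma(R)=\frac{\sigma(R)}{k2^k}.
$$
Each $T\in\mathcal{T}$ has $2^{k-1}$ subsets containing $a$, so $\sum_{R\ni a}\sigma(R)=2^{k-1}$. This proves \eqref{eq:average}.

There are finitely many selections, and $\pi$ was arbitrary. By the minimax theorem, there is a single random selection $C$ with $\mathbb{E}\,\ell(C,T)\le1/(2k)$ for every $T\in\mathcal{T}$. These expectations depend only on the distributions of the individual cells, so we may take $C_1,\ldots,C_n$ to be independent. Hoeffding's inequality, Lemma \ref{lem:keys}(i) and \eqref{eq:large} now give
$$
\mathbb{P}\Big(\ell(C,T)\ge\frac1k\Big)\le\exp\Big(-\frac{|L(T)|}{2k^2}\Big)\le\exp\Big(-\frac{np_k}{4k^2}\Big)\le M^{-25k}.
$$
As $|\mathcal{T}|\le M^k$, some selection $C$ has $\ell(C,T)<1/k$ for all $T\in\mathcal{T}$.

Let $F_i$ be the convex hull of the intervals $I_i(T)$, with $T\in\mathcal{T}$ and $i\in L(T)$, that lie in $C_i$. If there is no such interval, let $F_i$ be a point of the copy of $X$ on $E_i$ that is not in $S$. Such a point exists because \eqref{eq:sparse} with $Q=\emptyset$ gives $|S|<q_1n$. Then $F=F_1\cup\cdots\cup F_n$ satisfies \eqref{eq:member} and is disjoint from $S$.
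\end{proof}

\subsection{The range of the counterexamples}\label{sec:range}

We apply Theorem \ref{thm:construction} with two choices of the primes. The first handles covers with few points on each line, and the second handles covers with few points in total.

\begin{theorem}\label{thm:lower}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] Let $c\ge1$ be an integer and let $n\ge(2^{11k}c)^{3k^2}$. There is a finite $k$-wise intersecting family of separated $n$-intervals each of whose covers has more than $c$ points on some line.
\item[(ii)] Let $\epsilon_k=2^{-k}/10$. For all sufficiently large $n$, there is a finite $k$-wise intersecting family $\mathcal{F}$ of separated $n$-intervals with $\tau(\mathcal{F})>n^{1+\epsilon_k}$.
\end{enumerate}
In particular, Problem \ref{prob} has a negative answer, and for all $n,d\ge1$,
\begin{equation}\label{eq:lower}
H(n,d)>0.3\,(\log_2n)^{1/3}.
\end{equation}
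\end{theorem}

\begin{proof}
We use Bertrand's postulate and the inequalities
$$
k^r\le e^k\,k(k-1)\cdots(k-r+1)\quad(0\le r\le k),\qquad 16\delta^{-2}=2^{10}k^416^k\le2^{11k}.
$$

For (i), let $q_1=\cdots=q_k=q$ be the least prime with $q\ge8c\delta^{-2}$. Then $q\le2^{11k}c$ and
$$
m\le2e^kq^{1+\binom k2}\le q^{2+\binom k2}\le q^{k^2},
$$
so $n\ge m^3$. Let $S$ have at most $c$ points on each line. By Lemma \ref{lem:keys}(i), and trivially when $Q=\emptyset$,
$$
\sum_{i\in L(Q)}|S\cap E_i|\le2cnp_{|Q|}\le\frac{\delta^2}{4}\,q\,p_{|Q|}\,n.
$$
Thus $S$ is sparse, and by Theorem \ref{thm:construction} it is not a cover.

For (ii), put $c=n^{\epsilon_k}$ and $x=2^{13k}c$. The number $p_{r-1}$ does not involve $q_r,\ldots,q_k$. So we may define $q_r$, for $r=1,\ldots,k$ in turn, as the least prime with $q_r\ge8c\delta^{-2}/p_{r-1}$. These primes are non-decreasing, and
$$
q_r\le x\prod_{s=1}^{r-1}q_s^{\,r-1-s}.
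$$
From the identity $\sum_{s=1}^{r}(r-s)2^s=2^{r+1}-2r-2$ we get $q_r\le x^{2^r}$ by induction, and then
$$
m\le2e^kx^{2^k+2^{k+1}-2k-2}\le x^{3\cdot2^k}.
$$
Hence $m^3\le2^{117k2^k}n^{9/10}\le n$ when $n$ is large. By the choice of the primes, the right side of \eqref{eq:sparse} is at least $2cn$ for every $Q$. So every set of at most $cn$ points is sparse, and Theorem \ref{thm:construction} gives $\tau(\mathcal{F})>cn$.

It remains to prove \eqref{eq:lower}. Placing the intervals on a line in each copy of $\mathbb{R}^d$ shows that $H(n,d)\ge H(n,1)$. Let $y=(\frac1{33}\log_2n)^{1/3}$. If $y\ge2$, then (i) with $c=1$ and $k=\lfloor y\rfloor$ gives $H(n,1)\ge\lfloor y\rfloor+1>y$. If $y<2$, then a family of $n+1$ pairwise disjoint members gives $H(n,1)\ge2>y$. Since $33^{-1/3}>0.3$, the bound follows.
\end{proof}

\begin{remark}
A separated $n$-interval can be viewed as the box $F_1\times\cdots\times F_n$ in $\mathbb{R}^n$. So for $n\ge2^{33k^3}$ there is a finite family of boxes in $\mathbb{R}^n$ with two properties. Any $k$ of the boxes are met by one hyperplane perpendicular to a coordinate axis. No $n$ such hyperplanes, one for each axis, together meet all the boxes.
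\end{remark}

\section{A logarithmic bound holds in every dimension}\label{sec:upper}

We now show that the exponent $d$ in Theorem \ref{thm:KR} is not needed.

\begin{theorem}\label{thm:upper}
Let $n,d\ge1$. If an integer $k\ge d$ satisfies
\begin{equation}\label{eq:criterion}
n\binom kd\Big(\frac d{d+1}\Big)^{k-d}<1,
\end{equation}
then $H(n,d)\le k$. In particular,
$$
H(n,d)\le2(d+1)\ln n+3(d+1)^2\ln(2d+2),
$$
and for fixed $d$ and $n\to\infty$,
$$
H(n,d)\le(1+o(1))\frac{\ln n}{\ln(1+1/d)}.
$$
\end{theorem}

As in the argument of Kaiser and Rabinovich for $d=1$ (see \cite{KR99,BMZ17}), we use Brouwer's theorem to find a multipoint around which the family is balanced. Our notion of balance is the one from the dual form of the centerpoint theorem; compare \cite{ABET00}. We then show that $k$ random members of a balanced family have no common point with positive probability.

\subsection{Some auxiliary lemmas}

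In this subsection, $\mathcal{F}$ is a finite family of convex $(n,d)$-bodies that is not covered by any multipoint. We identify each $E_i$ with $\mathbb{R}^d$ and write a multipoint as $x=(x_1,\ldots,x_n)$. Let $B$ be a closed ball, centered at the origin, whose interior contains every component of every member of $\mathcal{F}$.

For $x\in B^n$ and $F\in\mathcal{F}$ put
$$
\lambda(F,x)\coloneqq\frac{\min_i\operatorname{dist}(x_i,F_i)}{\sum_{G\in\mathcal{F}}\min_i\operatorname{dist}(x_i,G_i)}.
$$
The denominator is positive because $x$ is not a cover. So $\lambda(\cdot,x)$ is a probability distribution on the members that miss $x$, and it depends continuously on $x$.

Let $v_i(F,x)$ be the vector from $x_i$ to the nearest point of $F_i$. It is also continuous in $x$. By convexity,
\begin{equation}\label{eq:separate}
\langle y-x_i,\,v_i(F,x)\rangle\ge|v_i(F,x)|^2>0
\qquad\text{whenever }y\in F_i\text{ and }\lambda(F,x)>0.
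\end{equation}
For $u\in\mathbb{R}^d$ define
$$
\mu_i(u,x)\coloneqq\sum_{F:\ \langle u,v_i(F,x)\rangle>0}\lambda(F,x).
$$

\begin{lemma}\label{lem:balanced}
There is $x\in B^n$ such that $\mu_i(u,x)\le d/(d+1)$ for all $i\in[n]$ and all $u\in\mathbb{R}^d$.
\end{lemma}

\begin{proof}
Let $U_i(x)\coloneqq\{u\in\mathbb{R}^d:\mu_i(u,x)>d/(d+1)\}$. We record two facts about this set.

First, $0\notin\operatorname{conv}U_i(x)$. Otherwise, by Carath\'eodory's theorem, $0$ is a convex combination of at most $d+1$ vectors of $U_i(x)$. For each of these vectors $u$, the members $F$ with $\langle u,v_i(F,x)\rangle\le0$ have total weight less than $1/(d+1)$. So some $v_i(F,x)$ has positive inner product with all of them, which is impossible.

Second, if $x_i$ is on the boundary of $B$, then $-x_i\in U_i(x)$. Indeed, $\langle-x_i,y-x_i\rangle>0$ for every interior point $y$ of $B$, so $\mu_i(-x_i,x)=1$.

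Suppose that the lemma fails. For fixed $i$ and $u$, the function $\mu_i(u,\cdot)$ is lower semicontinuous. Thus the sets $\{x\in B^n:u\in U_i(x)\}$ form an open cover of $B^n$. Take a finite subcover, indexed by pairs $(i_j,u_j)$, and a subordinate partition of unity $(\varphi_j)$. Define
$$
g_i(x)\coloneqq\sum_{j:\ i_j=i}\varphi_j(x)\,u_j.
$$
Let $\Pi$ be the nearest-point projection onto $B$. By Brouwer's theorem, there is $x\in B^n$ with $x_i=\Pi(x_i+g_i(x))$ for all $i$.

Choose an index $j$ with $\varphi_j(x)>0$, and let $i=i_j$. The fixed point equation gives $g_i(x)=tx_i$ for some $t\ge0$, where $t=0$ unless $x_i$ is on the boundary of $B$. By the second fact, $g_i(x)+t(-x_i)=0$ is then a non-negative combination of vectors of $U_i(x)$ with at least one positive coefficient. This contradicts the first fact.
\end{proof}

The next lemma is a standard sampling estimate, of the kind used in \cite{Cl95}.

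\begin{lemma}\label{lem:sample}
Let $v$ be a random vector in $\mathbb{R}^d$ taking finitely many values, and suppose that $\mathbb{P}(\langle u,v\rangle>0)\le\theta$ for every $u\in\mathbb{R}^d$. Let $v_1,\ldots,v_k$ be independent copies of $v$, where $k\ge d$. Then the probability that some $u$ satisfies $\langle u,v_j\rangle>0$ for all $j\in[k]$ is at most $\binom kd\theta^{k-d}$.
\end{lemma}

\begin{proof}
For non-empty $D\subset[k]$, let $u_D$ be the point of $\operatorname{conv}\{v_j:j\in D\}$ nearest to the origin. Suppose that the event in the statement occurs. Then $u^*=u_{[k]}$ is non-zero, and $\langle u^*,v_j\rangle\ge|u^*|^2>0$ for all $j$.

The point $u^*$ is a convex combination of those $v_j$ that lie on the hyperplane $\langle u^*,\cdot\rangle=|u^*|^2$. By Carath\'eodory's theorem in this hyperplane, at most $d$ of them are needed. So $u^*=u_D$ for some $D$ of size $d$.

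For a fixed $D$ of size $d$, the vectors $v_j$ with $j\notin D$ are independent of $u_D$. They all have positive inner product with $u_D$ with probability at most $\theta^{k-d}$. Summing over $D$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $k$ satisfy \eqref{eq:criterion}, and let $\mathcal{F}$ be a finite family of convex $(n,d)$-bodies that no multipoint covers. We must show that $\mathcal{F}$ is not $k$-wise intersecting. Take $x$ from Lemma \ref{lem:balanced}, and choose $F^1,\ldots,F^k\in\mathcal{F}$ independently with distribution $\lambda(\cdot,x)$.

If these members have a common point $y\in E_i$, then by \eqref{eq:separate} the vector $y-x_i$ has positive inner product with $v_i(F^j,x)$ for every $j$. By Lemma \ref{lem:sample} with $\theta=d/(d+1)$, this happens with probability at most $\binom kd\theta^{k-d}$ for each $i$. By \eqref{eq:criterion}, with positive probability it happens for no $i$. Hence $H(n,d)\le k$.

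For the explicit bound, write $k=d+t$ and $\rho=\sqrt\theta\le1-1/(2d+2)$. The number $\binom{d+t}{d}\rho^t$ is one term in the power series of $(1-\rho)^{-d-1}$. Therefore
$$
\binom kd\theta^{k-d}<(1-\rho)^{-d-1}\rho^t\le(2d+2)^{d+1}e^{-t/(2d+2)}.
$$
So \eqref{eq:criterion} holds for $t=\lceil2(d+1)\ln n+2(d+1)^2\ln(2d+2)\rceil$, and then
$$
k\le2(d+1)\ln n+3(d+1)^2\ln(2d+2).
$$

Finally, fix $d$ and $\epsilon>0$, and take $k=\lceil(1+\epsilon)\ln n/\ln(1+1/d)\rceil$. The left side of \eqref{eq:criterion} is then $O(n^{-\epsilon}\ln^dn)$, which is less than $1$ for large $n$. This gives the asymptotic bound.
\end{proof}

\section*{Declaration of competing interest}
None.

\section*{Data availability}
The results do not depend on any data.

\begin{thebibliography}{99}{\small
\bibitem{Al98}
N. Alon, Piercing $d$-intervals, {\em Discrete Comput. Geom.} 19 (1998) 333--334.
\bibitem{ABET00}
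N. Amenta, M. Bern, D. Eppstein, S.-H. Teng, Regression depth and center points, {\em Discrete Comput. Geom.} 23 (2000) 305--323.
\bibitem{BMZ17}
A. Bj\"orner, J. Matou\v{s}ek, G. M. Ziegler, Using Brouwer's fixed point theorem, in: {\em A Journey Through Discrete Mathematics}, Springer, 2017, 221--271; arXiv:1409.7890.
\bibitem{BFHLW26}
X. Bu, L. Feng, Z. Huang, L. Lu, Q. Wang, On a conjecture regarding the product version of the Hilton-Milner theorem, arXiv preprint (July 2026).
\bibitem{Cl95}
K. L. Clarkson, Las Vegas algorithms for linear and integer programming when the dimension is small, {\em J. ACM} 42 (1995) 488--499.
\bibitem{ER60}
P. Erd\H{o}s, R. Rado, Intersection theorems for systems of sets, {\em J. London Math. Soc.} 35 (1960) 85--90.
\bibitem{GL70}
A. Gy\'arf\'as, J. Lehel, A Helly-type problem in trees, in: {\em Combinatorial Theory and its Applications}, North-Holland, 1970, 571--584.
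\bibitem{He23}
E. Helly, \"Uber Mengen konvexer K\"orper mit gemeinschaftlichen Punkten, {\em Jahresber. Deutsch. Math.-Verein.} 32 (1923) 175--176.
\bibitem{Ka97}
T. Kaiser, Transversals of $d$-intervals, {\em Discrete Comput. Geom.} 18 (1997) 195--203.
\bibitem{KR99}
T. Kaiser, Y. Rabinovich, Intersection properties of families of convex $(n,d)$-bodies, {\em Discrete Comput. Geom.} 21 (1999) 275--287.
\bibitem{Ke26}
C. Keller, On exact Hadwiger-Debrunner numbers, (2026) arXiv:2611.40068.
\bibitem{MO26}
L. Mart\'inez-Sandoval, A. Olvera-Sampieri, Pushed colorful polytopal KKMS theorem and orthogonal star transversals, (2026) arXiv:2610.17157.
\bibitem{Ma01}
J. Matou\v{s}ek, Lower bounds on the transversal numbers of $d$-intervals, {\em Discrete Comput. Geom.} 26 (2001) 283--287.
\bibitem{MNSZ22}
E. Mossel, J. Niles-Weed, N. Sun, I. Zadik, A second moment proof of the spread lemma, (2022) arXiv:2209.11347.
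\bibitem{Sh79}
A. Shamir, How to share a secret, {\em Comm. ACM} 22 (1979) 612--613.
\bibitem{Ta95}
G. Tardos, Transversals of $2$-intervals, a topological approach, {\em Combinatorica} 15 (1995) 123--134.
\bibitem{Ze19}
S. Zerbib, The $(p,q)$ property in families of $d$-intervals and $d$-trees, {\em Discrete Math.} 342 (2019) 1089--1097.
}
\end{thebibliography}
\end{document}
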